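# Hierarchy of relaxation times and a subdiffusive light cone in the tilted two-band Bose-Hubbard model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that relaxation in a long tilted two-band Bose-Hubbard chain is slow and hierarchical at every interaction strength. At fixed rescaled interaction $Ng$, the bounds hold for the exact quantum dynamics, uniformly in the number of atoms $N$ and the number of sites $L$. For each length $R$ we construct quasi-conserved operators that resolve the density profile on that scale and live for times of order at least $R^3$. Fock states of equal energy can therefore remain on distinct prethermal plateaus for times of order $L^3$. A density pattern of width $w\gg\sqrt L$ survives for times of order $Lw^2$, and a localized cloud spreads no faster than $t^{1/3}$, with exponential tails. The $t^{1/3}$ bounds also hold on individual mean-field trajectories, which proves that spreading in the nonlinear Stark ladder is subdiffusive. The exponent $1/3$ is optimal among tilted lattices with short-range two-body interactions.

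## I. Introduction

Isolated quantum gases can spend long times in prethermalized states before they equilibrate [1,2]. At large filling, such states have been related to glassy features of the trajectories in the truncated Wigner approximation (TWA) [3]. Cosme [4] found slow, multistep relaxation of this kind in a tilted two-band Bose-Hubbard model. The evidence was numerical and concerned two and three sites. It leaves open whether long plateaus occur in the exact dynamics at large $N$, and how their duration grows with $L$.

The same question arises for spreading wave packets. Simulations of the single-band mean-field equation give a second moment growing as $t^{0.38}$ [5] or $t^{1/2}$ [6], and Ref. [6] raised the comparison with the quantum dynamics as an open problem. Hydrodynamic arguments attribute slow transport in a tilt to energy conservation [7], and stochastic dipole-conserving models also show subdiffusion [8].

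Rigorous results are more limited. The general bound on macroscopic boson transport is ballistic [9]. Prethermalization theorems [10,11] need a dominant energy scale, and for a strong tilt they protect the total dipole moment, not the density profile. De Roeck, Hannani, Lerose and Vandenbosch [12] proved pure point spectrum for any fixed number of interacting particles in a tilt, without a rate or uniformity in $N$. Shang, Kim and Kuwahara [13] obtained dynamical bounds for Stark fermion chains, including one-sided confinement of finitely many fermions on a half-line. We know of no earlier subdiffusive bound that is uniform in $N$, or that covers the clean nonlinear Stark ladder at arbitrary coupling.

Here we derive such bounds for the Hamiltonian of Ref. [4], in its scaling regime and with no small parameter. The main step is an operator maximum principle for the energy stored on one side of a cut.

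Section II defines the model, and Sec. III states the results. Section IV bounds the energy current across a cut. Section V constructs the quasi-conserved operators, and Sec. VI derives the light cone. Mean-field trajectories and the optimality of the exponent are treated in Sec. VII. Section VIII concludes.

## II. Model and mean-field equations

### A. Model

The Hamiltonian, with open boundaries, bands $\ell=1,2$ and sites $r=1,\dots,L$, is

$$
\begin{aligned}
H={}&\sum_{\ell,r}\Big[(E^\ell+rF)n_r^\ell+\frac g2W^\ell n_r^\ell(n_r^\ell-1)\Big]-\sum_{\ell,r}J^\ell\big(b_r^{\ell\dagger}b_{r+1}^\ell+\mathrm{H.c.}\big)\\
&+FC^{12}\sum_r\big(b_r^{1\dagger}b_r^2+\mathrm{H.c.}\big)+\frac{gW^{12}}2\sum_r\Big[4n_r^1n_r^2+\big(b_r^{1\dagger}b_r^{1\dagger}b_r^2b_r^2+\mathrm{H.c.}\big)\Big].
\end{aligned}\tag{1}
$$

We take any nonzero tilt and choose units with $\hbar=F=1$. For $N$ atoms, Eq. (1) has the form

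$$
H=\sum_{i=1}^Nh_i+\frac1N\sum_{i<j}V_{ij},\qquad h=x+A,\tag{2}
$$

where $x$ is the site coordinate and $V$ is proportional to $Ng$. We use only three properties:

* $A$ is Hermitian and connects sites at distance at most one.
* $V$ is Hermitian and exchange symmetric. Its matrix elements vanish unless all four sites lie within distance two of one another.
* $\|A\|,\|V\|\le u$ for some finite $u$.

The symbols $C,c>0$ denote constants that depend only on $u$ and may change from line to line. We work on the full $N$-fold tensor product. The final operator inequalities are permutation symmetric, so they restrict to bosons.

We write $z_+=\max(z,0)$, $n_r=n_r^1+n_r^2$ and $O(t)=e^{iHt}Oe^{-iHt}$. The expectation value at time $t$ is $\langle\cdot\rangle_t$.

### B. Mean-field equations

The Gross-Pitaevskii equation for Eq. (2) is

$$
i\dot\psi=h\psi+\mathrm{Tr}_2\big[V\,(1\otimes|\psi\rangle\langle\psi|)\big]\psi,\qquad\|\psi\|=1.\tag{3}
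$$

After normalization, a TWA trajectory with squared norm $\mathcal N$ solves Eq. (3) with coupling $\mathcal Ng$. The ordering corrections only shift $E^\ell$.

We will use the standard mean-field limit [14]. For fixed $L$, $h$, $V$ and $t$, and initial state $\psi(0)^{\otimes N}$, the one-body density matrix converges to $|\psi(t)\rangle\langle\psi(t)|$ as $N\to\infty$.

### C. Wannier-Stark basis

Let $he_\alpha=\varepsilon_\alpha e_\alpha$, with $e_\alpha$ orthonormal. The ordered eigenvalues of $h$ and $x$ differ by at most $u$, so a unit interval contains at most $C$ of the $\varepsilon_\alpha$.

For $\mu>0$ put $w=e^{\mu|x-\varepsilon_\alpha|}$. Then $(x-\varepsilon_\alpha)we_\alpha=-(wAw^{-1})we_\alpha$, and $\|wAw^{-1}\|\le3ue^\mu$. Hence at least three quarters of $\|we_\alpha\|^2$ comes from the region $|x-\varepsilon_\alpha|\le6ue^\mu$. This gives the familiar localization estimate

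$$
|e_\alpha(r)|\le C_\mu e^{-\mu|r-\varepsilon_\alpha|}.\tag{4}
$$

We call a matrix element $V_{\alpha\beta,\gamma\eta}$ in this basis a *collision*. Its *span* is the smallest interval containing its four energies, and $\delta$ denotes the length of the span. Equation (4) with $\mu=16$ gives $|V_{\alpha\beta,\gamma\eta}|\le Ce^{-8\delta}$. There is thus a constant $v\ge1$, depending only on $u$, such that

$$
\max_{\alpha,\beta}\sum_{\gamma,\eta}|V_{\alpha\beta,\gamma\eta}|\,e^{7\delta}\le v.\tag{5}
$$

The Schur norm of a matrix is its largest absolute row or column sum, and it bounds the operator norm. Apply this bound and Eq. (4) to $f(x)-f(h)$ and $e^{\pm f(x)/2}e^{\mp f(h)/2}$, using site states on the left and energy states on the right. For every real 1-Lipschitz function $f$, the result is

$$
\|f(x)-f(h)\|\le C,\qquad C^{-1}e^{f(h)}\le e^{f(x)}\le Ce^{f(h)}.\tag{6}
$$

## III. Hierarchical relaxation in the exact dynamics

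We describe the density profile by its one-sided dipole moments

$$
X_y=\frac1N\sum_r(r-y)_+\,n_r,\qquad y\in\mathbb R.
$$

They determine the profile, since $n_r/N=X_{r+1}+X_{r-1}-2X_r$. Define also

$$
R_t=\min\big\{(1+|t|)^{1/3},\ N\ln(e+|t|)\big\}.
$$

The following statements hold for all $N$, $L$ and $t$.

**Theorem 1.** For every $y$ and every $R>0$ there is a Hermitian operator $Q_{y,R}$ with

$$
\|Q_{y,R}-X_y\|\le\frac R2+C,\qquad\|Q_{y,R}(t)-Q_{y,R}\|\le\frac{C|t|}{R^2}\,e^{-cR/N}.\tag{7}
$$

Consequently,

$$
\|X_y(t)-X_y\|\le CR_t.\tag{8}
$$

**Theorem 2.** If the initial state is a Fock state with at most $\rho N$ atoms on each site, where $0<\rho\le1$, then for every $y$

$$
|\langle X_y\rangle_t-\langle X_y\rangle_0|\le C(1+\rho^2|t|).\tag{9}
$$

**Theorem 3.** If all atoms initially occupy sites $r\le r_0$, then for every $D\ge0$

$$
\frac1N\sum_{r\ge r_0+D}\langle n_r\rangle_t\le Ce^{-cD/R_t}.\tag{10}
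$$

The mirror statement also holds. In particular, the $k$th absolute moment of the density about an initial interval of length $r_1$ is at most $C_k(r_1+R_t)^k$.

The diagnostic of thermalization used in Ref. [4] is the distance $d_r^\ell(t)=|\langle n_r^\ell(t)\rangle_1-\langle n_r^\ell(t)\rangle_2|$ between two states of equal energy. Let $N$ and $L\ge4$ be even. In the first state, put $N/2$ lower-band atoms on each end site. In the second, put $N/2$ on each of the two central sites. These Fock states have the same energy and the same total dipole moment.

For $y=(L+1)/2$, consider

$$
O=\frac1N\sum_r|r-y|\,n_r=2X_y-X_0+y.
$$

Its two expectation values differ initially by $(L-2)/2$. At any time they differ by at most $(L-2)\sum_{\ell,r}d_r^\ell/(4N)$. Equation (8) therefore gives

$$
2-\frac{CR_t}{L}\le\frac1N\sum_{\ell,r}d_r^\ell(t)\le2.\tag{11}
$$

The distance stays on a plateau at its largest possible value for $t\ll L^3$. For $L\gg N$, the plateau also lasts at least until $t\sim e^{cL/N}$.

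Theorem 2 resolves shorter scales. The filling smoothed over a width $w$, relative to the mean filling, is

$$
\bar n_{y,w}=\frac{L}{Nw^2}\sum_r(w-|r-y|)_+n_r=\frac L{w^2}\,(X_{y+w}+X_{y-w}-2X_y).
$$

For a Fock state with at most $2N/L$ atoms per site,

$$
|\langle\bar n_{y,w}\rangle_t-\langle\bar n_{y,w}\rangle_0|\le C\Big(\frac L{w^2}+\frac{|t|}{Lw^2}\Big).\tag{12}
$$

Each scale $\sqrt L\ll w\lesssim L$ thus has its own minimum relaxation time $cLw^2$.

The proofs follow a simple heuristic picture. The energy per atom to the right of $y$, with the potential measured from $y$, is $X_y+O(1)$. It changes only through collisions near $y$, at a rate bounded by the squared density there. That density is the curvature of $X_y$. At the point where $X_y-(y-y_0)^2/2R$ is largest, the density is therefore at most $1/R$, and the maximum changes at a rate of order $R^{-2}$ at most.

This picture combines two classical tools, sup-convolution [15] and the comparison principle for the porous medium equation [16]. In the quantum problem, the energies belonging to different cuts do not commute. We will replace the maximum by an integral of operator exponentials.

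## IV. Energy current across a cut

Let $\pi_i$ be the projector onto $h_i>y+v$, and define

$$
P_y=\sum_i(h_i-y)_+,\qquad V_{ij}^y=\pi_i\pi_jV_{ij}\pi_i\pi_j,\qquad\mathcal V_y=\frac1N\sum_{i<j}V_{ij}^y.
$$

The energy to the right of the cut is $K_y=P_y+\mathcal V_y$. We fix

$$
\kappa=24ve^v,\qquad\theta=\frac1{1+\kappa},\qquad\lambda=2\theta N,\qquad M_y=e^{\theta K_y}.
$$

Equation (6) implies $\|P_y/N-X_y\|\le C$.

We first show that a short imaginary-time evolution keeps a localized operator localized. The counting of nested commutators is the usual one for few-body Hamiltonians [17]. We add a weight that tracks the energies of one or two tagged atoms.

For product energy states $\boldsymbol\alpha,\boldsymbol\beta$, let $\Delta(\boldsymbol\alpha,\boldsymbol\beta)=\sum_i|\varepsilon_{\alpha_i}-\varepsilon_{\beta_i}|$. A collision has $\Delta\le2\delta$. Let $\Omega$ be either $\omega(h_i)$ or $\omega(h_i)\omega(h_j)$ with $i\ne j$, where $\omega>0$ and $\ln\omega$ is 1-Lipschitz. We denote by $\|T\|_{\Omega,\mu}$ the Schur norm of the matrix

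$$
|T_{\boldsymbol\alpha\boldsymbol\beta}|\,e^{\mu\Delta(\boldsymbol\alpha,\boldsymbol\beta)}\,(\Omega_{\boldsymbol\alpha}\Omega_{\boldsymbol\beta})^{-1/2}.
$$

**Lemma 1.** Let $T$ act on at most three atoms, and let $G=\sum_if(h_i)$ with $f$ real and 1-Lipschitz. For $0\le s\le\theta$ and every vector $\xi$,

$$
|\langle\xi,e^Ge^{sK_y}Te^{-sK_y}e^{-G}\xi\rangle|\le8\|T\|_{\Omega,2}\,\langle\xi,\Omega\xi\rangle.\tag{13}
$$

*Proof.* The triangle inequality for $\Delta$ gives

$$
\|UT\|_{\Omega,\mu},\ \|TU\|_{\Omega,\mu}\le\|U\|_{1,\mu+1/2}\|T\|_{\Omega,\mu},\qquad\|e^GTe^{-G}\|_{\Omega,\mu}\le\|T\|_{\Omega,\mu+1}.
$$

Put $T'=e^{sP_y}Te^{-sP_y}$ and $\mathcal V(s)=e^{sP_y}\mathcal V_ye^{-sP_y}$. The Dyson expansion reads

$$
e^{sK_y}Te^{-sK_y}=\sum_{n\ge0}\int_{s>s_1>\dots>s_n>0}[\mathcal V(s_n),\dots[\mathcal V(s_1),T']\dots]\,ds_1\cdots ds_n.
$$

By Eq. (5), each pair term of $\mathcal V(s_k)$ has $\|\cdot\|_{1,3/2}\le v/N$. An operator on $p$ atoms meets at most $pN$ pairs, and each resulting commutator acts on at most $p+1$ atoms. Therefore

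$$
\|e^{sK_y}Te^{-sK_y}\|_{\Omega,1}\le\|T\|_{\Omega,2}\sum_{n\ge0}\binom{n+2}{2}(2vs)^n=\frac{\|T\|_{\Omega,2}}{(1-2vs)^3}.
$$

Since $\theta\le1/(4v)$, this is at most $8\|T\|_{\Omega,2}$. Conjugation by $e^G$ leaves the same bound for $\|\cdot\|_{\Omega,0}$. Finally, $|\langle\xi,U\xi\rangle|\le\|U\|_{\Omega,0}\langle\xi,\Omega\xi\rangle$ for every $U$. ∎

The number of atoms near the cut is measured by $m_y=\sum_ie^{-|h_i-y|}$. The current is quadratic in this number.

**Lemma 2.** As operator inequalities,

$$
\pm i[H,M_y^2]\le\frac CN\,M_y\,m_y^2\,M_y.\tag{14}
$$

*Proof.* Label pairs of atoms by $p,p'$. Then

$$
[H,K_y]=\frac1N\sum_pT_p+\frac1{N^2}\sum_{p\cap p'\ne\emptyset}T_{pp'},
$$

where, for $p=\{i,j\}$,

$$
T_p=[h_i+h_j,V_p^y]+[V_p,(h_i-y)_++(h_j-y)_+],\qquad T_{pp'}=V_pV_{p'}^y-V_p^yV_{p'}.
$$

Use the weight $\Omega_p=e^{-|h_i-y|-|h_j-y|}$.

A collision whose span lies below $y$ contributes nothing to $T_p$. If its span lies above $y+v$, the two commutators cancel. In all other cases, its four energies are within $\delta+v$ of $y$, and its matrix element is multiplied by at most $4\delta$. Equation (5) gives $\|T_p\|_{\Omega_p,2}\le4ve^{2v}$.

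In $T_{pp'}$, a sequence of two collisions cancels unless exactly one of the two spans lies above $y+v$. The spans intersect, because the collisions share an atom. For a surviving sequence, their union is thus an interval of length at most $\delta+\delta'$ that contains $y+v$. The weights contribute at most $e^{6(\delta+\delta')+2v}$, so $\|T_{pp'}\|_{\Omega_p,2}\le v^2e^{2v}$.

For any vector $\Psi$, put $\xi=M_y\Psi$. Then

$$
\langle\Psi,i[H,M_y^2]\Psi\rangle=2\,\mathrm{Im}\langle\xi,M_yHM_y^{-1}\xi\rangle=2\,\mathrm{Im}\int_0^\theta\langle\xi,e^{sK_y}[K_y,H]e^{-sK_y}\xi\rangle\,ds.
$$

Apply Lemma 1 to each term. Each $p$ meets at most $2N$ pairs $p'$, and $\sum_p\Omega_p\le m_y^2$. This proves Eq. (14). ∎

We must also compare different cuts. This needs an argument because the exponential is not operator monotone. Define

$$
\omega_k(z)=e^{-(|z|-|k|)_+},\qquad f_k(z)=(z-k)_+-z_+-\kappa\,\omega_k(z),\qquad G_{y,k}=\sum_if_k(h_i-y).
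$$

**Lemma 3.** For all real $y$ and $k$,

$$
M_y\,e^{2\theta G_{y,k}}M_y\le M_{y+k}^2,\tag{15}
$$

$$
e^{2\theta P_{y+v}}\le M_y^2\le e^{2\theta P_{y-v}}.\tag{16}
$$

*Proof.* Write $K=K_y$, $K'=K_{y+k}$, $G=G_{y,k}$ and $\Pi=P_{y+k}-P_y$. Then $e^{sK}(K'-K)e^{-sK}=\Pi+\mathcal E(s)$, where

$$
\mathcal E(s)=e^{sK}(\mathcal V_{y+k}-\mathcal V_y)e^{-sK}+\int_0^se^{s'K}[\mathcal V_y,\Pi]e^{-s'K}\,ds'.
$$

Let $I=[y-|k|,y+|k|]$ and $\Omega_i=\omega_k(h_i-y)$.

A collision contributes to $V_{ij}^{y+k}-V_{ij}^y$ only if its span comes within $v$ of $I$. This operator therefore has $\|\cdot\|_{\Omega_i,2}\le ve^v$. The one-body function defining $\Pi$ is 1-Lipschitz and constant on each side of $I$. A collision thus contributes to $[V_{ij}^y,\Pi]$ only if its span meets $I$, and this operator has $\|\cdot\|_{\Omega_i,2}\le2v$.

For $0\le s\le\theta$ the function $sf_k$ is 1-Lipschitz, so Lemma 1 yields

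$$
|\langle\xi,e^{sG}\mathcal E(s)e^{-sG}\xi\rangle|\le\kappa\sum_i\langle\xi,\Omega_i\xi\rangle.
$$

For any $\chi$, the vector $\xi(s)=e^{sG}e^{sK}e^{-sK'}\chi$ obeys

$$
\frac{d\xi}{ds}=-\Big[\kappa\sum_i\Omega_i+e^{sG}\mathcal E(s)e^{-sG}\Big]\xi,
$$

so its norm does not increase. Setting $s=\theta$ and $\chi=M_{y+k}\Psi$ proves Eq. (15).

For Eq. (16), the operator $n_>=\sum_i\pi_i$ commutes with $P_y$ and $\mathcal V_y$. Equation (5) gives

$$
|\langle\xi,e^{\mp sP_y}\mathcal V_ye^{\pm sP_y}\xi\rangle|\le v\langle\xi,n_>\xi\rangle.
$$

By the same differentiation, the norm of $e^{-svn_>}e^{\mp sP_y}e^{\pm sK}\chi$ does not increase. Hence

$$
e^{2\theta(P_y-vn_>)}\le M_y^2\le e^{2\theta(P_y+vn_>)}.
$$

Equation (16) follows from $P_y-vn_>\ge P_{y+v}$ and $P_y+vn_>\le P_{y-v}$, which relate commuting operators. ∎

## V. Emergence of quasi-conserved quantities

### A. An operator maximum principle

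Given $R>0$, set

$$
a=\max\Big\{8\kappa,\frac R{16N}\Big\},\qquad q(k)=\frac{e^{-|k|/a}}{2a}.
$$

**Lemma 4.** Let $B$ be a smooth function with $0\le B''\le1/R$, and suppose that $Z=\int e^{-\lambda B(y)}M_y^2\,dy$ converges. Let $\beta=q*B''$, where $*$ denotes convolution. Then

$$
\pm i[H,Z]\le\lambda\Gamma_R\int\beta(y)\,e^{-\lambda B(y)}M_y^2\,dy,\qquad\Gamma_R=\frac CR\,e^{-cR/N}.\tag{17}
$$

*Proof.* The kernel $q$ is the Green function of $1-a^2\partial^2$. Hence $q*B-B=a^2\beta$, and

$$
\int q(k)\,[(z-k)_+-z_+]\,dk=\frac a2e^{-|z|/a}.
$$

Direct integration gives $\int q(k)\omega_k(z)\,dk\le2e^{-|z|/a}$ for $a\ge2$. Since $a\ge8\kappa$, we obtain

$$
\int q(k)f_k(z)\,dk\ge\frac a4e^{-|z|/a}.
$$

Introduce

$$
S_y=\sum_ie^{-|h_i-y|/a},\qquad\nu=\frac{\theta a}2\ge2,\qquad\sigma(y)=4Na\beta(y).
$$

The operators $G_{y,k}$ and $S_y$ commute, so Jensen's inequality gives

$$
e^{\nu(S_y-\sigma)}\le\int q(k)\,e^{2\theta G_{y,k}}\,e^{-\lambda[B(y+k)-B(y)]}\,dk.
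$$

Multiply by $M_y$ on both sides and by $e^{-\lambda B(y)}$. Then use Eq. (15) and integrate over $y$:

$$
\int e^{-\lambda B}M_y\,e^{\nu(S_y-\sigma)}M_y\,dy\le Z.
$$

This says that $Z$ is concentrated on cuts with few atoms nearby. In terms of $Y_y=e^{\nu(S_y-\sigma)}-1+\nu\sigma$, it reads

$$
\int e^{-\lambda B}M_yY_yM_y\,dy\le4N\nu a\int\beta\,e^{-\lambda B}M_y^2\,dy.\tag{18}
$$

We claim that

$$
\nu a\,m_y^2\le C\frac NR\,e^{-cR/N}\,Y_y.\tag{19}
$$

All operators in Eq. (19) are diagonal, so we treat them as numbers and drop the index. We have $m\le S$, $m\le S^a$ and

$$
Y\ge\nu S+\frac{\nu^2}2(S-\sigma)_+^2\ge2S+2(S-\sigma)_+^2.
$$

Suppose first that $a=8\kappa$, so that $R/N\le128\kappa$. If $S\le2\sigma$, then $S^2\le\sigma Y$. Otherwise $S^2\le4(S-\sigma)^2\le2Y$. Thus $m^2\le(2+\sigma)Y\le C(N/R)Y$, which gives Eq. (19).

Suppose next that $a=R/(16N)$, so that $\sigma\le1/4$. If $S\le1/2$, then $m^2\le S^{2a}\le4^{-a}Y$. If $S>1/2$, then

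$$
Y\ge e^{\nu S/2}-1\ge e^{\nu S/4}(e^{\nu S/4}-1)\ge\tfrac18e^{\nu/8}S^2.
$$

In both cases $m^2\le8e^{-\theta a/16}Y$, which again gives Eq. (19).

Integrating Eq. (14) against $e^{-\lambda B}$ and inserting Eqs. (19) and (18) proves Eq. (17). ∎

By the form of $\Gamma_R$, there is a constant $C_0\ge16\kappa$ such that

$$
\Gamma_R|t|\le R^2\qquad\text{for }R=C_0R_t.\tag{20}
$$

If $R_t=(1+|t|)^{1/3}$, this follows from $|t|\le R_t^3$. If $R_t=N\ln(e+|t|)$, it follows from $|t|e^{-cR/N}\le1$ once $cC_0\ge1$.

### B. Proof of Theorem 1

Fix $y$ and a real slope $p$. Let $\mathbb E$ denote the average over a centered Gaussian variable $z$ of variance $R/\lambda$, and define

$$
Z=\mathbb E\big[e^{-\lambda pz}M_{y+z}^2\big],\qquad Q=\lambda^{-1}\ln Z.
$$

Lemma 4 applies with $B''=1/R$ and gives $\pm i[H,Z]\le(\lambda\Gamma_R/R)Z$. Integrating this in an arbitrary state yields

$$
e^{-\lambda\Gamma_R|t|/R}Z\le Z(t)\le e^{\lambda\Gamma_R|t|/R}Z.
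$$

The logarithm is operator monotone, meaning that $0<Z_1\le Z_2$ implies $\ln Z_1\le\ln Z_2$ [18]. Therefore

$$
\|Q(t)-Q\|\le\Gamma_R|t|/R.\tag{21}
$$

Now define the commuting operators

$$
\phi(z)=\frac{P_{y+z}}N-pz,\qquad\Phi_R=\lambda^{-1}\ln\mathbb E\,e^{\lambda\phi(z)}.
$$

Equation (16), the bound $\|P_{y\pm v}-P_y\|\le Nv$ and operator monotonicity give

$$
\|Q-\Phi_R\|\le v.\tag{22}
$$

Since $\phi$ is convex, Jensen's inequality gives $\Phi_R\ge\phi(0)$. For $p=0$ we also have $\phi(z)\le\phi(0)+|z|$ and $\mathbb E\,e^{\lambda|z|}\le2e^{\lambda R/2}$. Thus

$$
0\le\Phi_R-\frac{P_y}N\le\frac R2+\frac{\ln2}{2\theta}.
$$

Taking $Q_{y,R}=Q$ with $p=0$ proves Eq. (7). The choice of $R$ in Eq. (20) then proves Eq. (8). ∎

### C. Proof of Theorem 2

Convexity gives $\phi(z/2)\le[\phi(0)+\phi(z)]/2$. The variable $z/2$ is the Gaussian belonging to $R/4$. By the Cauchy-Schwarz inequality, $\Phi_{R/4}\le[\phi(0)+\Phi_R]/2$. Hence, for every slope $p$,

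$$
2\Phi_{R/4}-\Phi_R\le P_y/N\le\Phi_R.\tag{23}
$$

Let $X_y^0$ be the eigenvalue of $X_y$ in the initial Fock state. It is a convex, piecewise linear function of $y$, and its slope jumps by at most $\rho$ at each integer. Choosing $p$ to be its right derivative at $y$, we find

$$
X_{y+z}^0-pz\le X_y^0+\rho|z|(|z|+1)\le X_y^0+\rho(2z^2+1).
$$

The $N$-fold tensor product of Eq. (6) gives $e^{2\theta P_{y+z}}\le C^Ne^{\lambda X_{y+z}}$. Take $R=1/(8\rho)$, for which $\mathbb E\,e^{2\lambda\rho z^2}=\sqrt2$. Then

$$
\langle\Phi_R\rangle_0\le\lambda^{-1}\ln\mathbb E\langle e^{\lambda\phi(z)}\rangle_0\le X_y^0+C,\qquad\langle\Phi_{R/4}\rangle_0\ge\frac{\langle P_y\rangle_0}N\ge X_y^0-C.
$$

By Eqs. (21) and (22), each of these two expectation values changes by at most $2v+C\rho^2|t|$. Evaluating Eq. (23) at time $t$ proves Eq. (9). ∎

## VI. Subdiffusive spreading of a localized cloud

To prove Theorem 3 we apply Lemma 4 to a moving barrier. Shift the origin so that $r_0=0$, which changes $H$ only by a constant. Fix $t>0$ and take $R=C_0R_t$. Then $R\ge2a$ and $R\ge1/\theta$, so $\lambda R\ge2$.

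Let $b(y)=R\ln(1+e^{-y/R})$. This function decreases with $y$ and increases with $R$. It satisfies

$$
b(y)\le Re^{-y/R},\qquad0<b''\le\min\Big\{\frac1{4R},\frac{|b'|}R\Big\},\qquad b''(y+k)\le e^{|k|/R}b''(y).
$$

The last inequality implies $q*b''\le2b''$.

Equations (16) and (6) give $M_y^2\le\bigotimes_i(1+Ce^{2\theta(x_i-y)})$. Initially every $x_i\le0$. Thus, for a constant $y_1\ge0$,

$$
\langle M_{y+y_1}^2\rangle_0\le(1+e^{-2\theta y})^N\le e^{\lambda b(y)}.\tag{24}
$$

For $0\le s\le t$ define

$$
B_s(y)=2b\Big(y-\frac{2\Gamma_Rs}R\Big)+\frac y{\lambda R},\qquad Z_s=\int e^{-\lambda B_s(y)}M_{y+y_1}^2\,dy.
$$

The integrand decays as $e^{-y/R}$ on the right and at least as fast as $e^{-(\lambda-1/R)|y|}$ on the left. Moreover, $0\le B_s''\le1/R$ and

$$
\partial_sB_s=\frac{4\Gamma_R}R|b'|\ge4\Gamma_Rb''\ge\Gamma_R\,q*B_s''.
$$

By Lemma 4, $\langle Z_s\rangle_s$ does not increase. Equation (24) and the substitution $z=e^{-y/R}$ give

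$$
\langle Z_t\rangle_t\le R\int_0^\infty(1+z)^{-\lambda R}\,dz\le\frac2\lambda.
$$

By Eq. (20), the barrier has moved by at most $2R$. Put $y_2=y_1+v$. For $y'\le y$, Eq. (16) gives $M_{y'+y_1}^2\ge e^{2\theta P_{y+y_2}}$. Keeping only this part of the integral, we obtain

$$
\langle Z_t\rangle_t\ge\langle e^{2\theta P_{y+y_2}}\rangle_t\;R\int_{e^{-y/R}}^\infty e^{-2e^2\lambda Rz}\,dz.
$$

Consequently, for every $y$,

$$
\langle e^{2\theta P_{y+y_2}}\rangle_t\le30\exp\big(15\lambda Re^{-y/R}\big).\tag{25}
$$

Let $y_*=R\ln(\lambda R)$. For $y\le y_*$, Jensen's inequality turns Eq. (25) into

$$
\langle P_{y+y_2}\rangle_t/N\le CRe^{-y/R}.\tag{26}
$$

For $y=y_*+z$ with $z>0$, we use

$$
P_{y+y_2}\le(P_{y_*+y_2}-z)_+\le(2\theta)^{-1}e^{2\theta(P_{y_*+y_2}-z)}.
$$

Equation (25) at $y_*$ then bounds the left side of Eq. (26) by $Ce^{-2\theta z}/\lambda\le CRe^{-y/R}$. Hence Eq. (26) holds for all $y$.

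The fraction of atoms with $h_i>y+R$ is at most $P_y/(NR)$. The mean fraction with $h_i>y$ is therefore at most $Ce^{-y/R}$. To return to positions, Eq. (6) gives

$$
\mathbf 1(x\ge D)\le e^{-(D-x)_+}\le Ce^{-(D-h)_+}=C\int_0^\infty e^{-z}\,\mathbf 1(h>D-z)\,dz.
$$

Taking expectation values and using $R\ge2$ proves Eq. (10).

Negative times are covered by the other sign in Eq. (17). The mirror statement follows by replacing $H$ with $-H$ and reflecting the lattice, which preserves the form of Eq. (2). Summing the two tails gives the moment bounds. ∎

## VII. Consequences for mean-field trajectories

### A. Bounds on individual trajectories

Apply Eqs. (8) and (10) to $\psi(0)^{\otimes N}$ and let $N\to\infty$. The constants do not depend on $N$, so the limit of Sec. II B transfers both bounds to Eq. (3), with $R_t=(1+|t|)^{1/3}$. In particular, the density $\rho_r=\sum_\ell|\psi_r^\ell|^2$ of every solution obeys

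$$
\sup_y\Big|\sum_r(r-y)_+\,[\rho_r(t)-\rho_r(0)]\Big|\le C(1+|t|)^{1/3}.\tag{27}
$$

This holds for each TWA trajectory, with $C$ determined by its own coupling $\mathcal Ng$, whether the trajectory is regular or chaotic.

For finitely supported initial data, solutions on growing finite chains converge in $\ell^2$ to the solution on $\mathbb Z$. This follows from Gronwall's inequality, because after $x$ is removed in the interaction picture the vector field is Lipschitz on the unit ball. The tail bounds pass to the limit. Thus, on the infinite lattice,

$$
\sum_r|r|^k\rho_r(t)=O(t^{k/3})\qquad\text{for every }k>0.\tag{28}
$$

The nonlinear Stark ladder of Refs. [5,6] is a special case. Its second moment is $O(t^{2/3})$ for every nonlinearity and every nonzero tilt. The exponents measured in those works lie below this bound.

### B. Optimality of the exponent

Within the class of Eq. (2), take $A=0$ and the following interaction in one band:

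$$
\frac i{2N}\sum_r\big(b_{r-1}^\dagger b_{r+1}^\dagger b_rb_r-\mathrm{H.c.}\big).
$$

Equation (3) on $\mathbb Z$ has solutions $\psi_r=e^{-irt}\varphi_r$ with real $\varphi_r$, where

$$
2\dot\varphi_r=\varphi_{r+1}^2\varphi_{r+2}+\varphi_{r-1}^2\varphi_{r-2}-2\varphi_{r-1}\varphi_r\varphi_{r+1}.
$$

The right side is nonnegative when $\varphi_r=0$ and the other amplitudes are nonnegative. Nonnegative data therefore stay nonnegative, on finite chains and hence in the limit. With $j_r=\varphi_{r-1}\varphi_r^2\varphi_{r+1}\ge0$, direct calculation gives

$$
\dot\rho_r=j_{r+1}+j_{r-1}-2j_r,\qquad\frac d{dt}\sum_r\varphi_r=\frac12\sum_r\varphi_r(\varphi_{r+1}-\varphi_{r-1})^2\ge0.\tag{29}
$$

The exponential tails justify these sums and the summations by parts below.

Start from $\varphi_r=w^{-1/2}$ on $I=\{1,\dots,w\}$ and zero elsewhere, with $w\ge8$. Let $D_r$ be the distance from $r$ to $I$, and put $\mu(t)=\sum_rD_r^2\rho_r$. Since $D_r^2$ is convex, Eq. (29) shows that $\mu$ does not decrease. Define $\eta$ by $2(2\pi\eta)^{1/2}=1/48$. We claim that

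$$
\mu(16w^3)>\eta^2w^2.\tag{30}
$$

Suppose otherwise. Then, for $0\le t\le16w^3$, the Cauchy-Schwarz inequality gives

$$
\Big(\sum_{r\notin I}\varphi_r\Big)^2\le(\mu+\eta^2w^2)\sum_{D\ge1}\frac2{D^2+\eta^2w^2}\le2\pi\eta w.
$$

Since $\sum_r\varphi_r\ge\sqrt w$ by Eq. (29), it follows that

$$
\sum_{r\in I}(\varphi_r-w^{-1/2})^2\le2-2w^{-1/2}\sum_{r\in I}\varphi_r\le\frac1{48}.
$$

At most $w/12$ sites of $I$ can then have $\varphi_r<w^{-1/2}/2$. At least $w-2-w/4\ge w/2$ consecutive triples in $I$ avoid those sites, so $\sum_rj_r\ge1/(32w)$.

The second moment about the center of $I$ grows at the rate $2\sum_rj_r$. It is therefore at least $w^2$ at $t=16w^3$. It is also at most $w^2/2+2\mu<w^2$. This contradiction proves Eq. (30).

At the same time, the tail bound gives $\sum_rD_r^4\rho_r\le Cw^4$. Hölder's inequality and Eq. (30) then yield $\sum_rD_r\rho_r\ge cw$. By reflection symmetry, $\sum_r(r-w)_+\rho_r$ has grown from zero to at least $ct^{1/3}$.

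By the two limits of Sec. VII A, this lower bound also holds, with a smaller $c$, for sufficiently large finite $L$ and then sufficiently large $N$. The power $t^{1/3}$ in Eqs. (8) and (10) therefore cannot be replaced by any $o(t^{1/3})$ function for the class of Eq. (2).

## VIII. Conclusions

We have shown that long prethermal plateaus, which Ref. [4] observed numerically in short chains, occur in the exact dynamics of long tilted two-band chains at any fixed coupling. They last for times of order at least $L^3$, uniformly in $N$. They belong to a hierarchy in which the scale $w$ is frozen for times of order at least $Lw^2$. The cause is a kinetic constraint: energy must cross the dilute parts of the gas, where collisions are rare. This constraint acts on every mean-field trajectory, so these plateaus do not require a coexistence of ergodic and nonergodic trajectories.

The results concern scaling with length and time. Our constants are too large to give information for $L=2$ or $3$, and we have not addressed the different relaxation rates of the two bands or the dynamical phase transition discussed in Ref. [4]. The example that attains the exponent $1/3$ uses pair hopping. Whether purely on-site interactions also attain it remains open.
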